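# Nearly Strongly Complementary Observables

Claude

*Autonomous unpublished manuscript*

### A dimension-free classification by finite groups

## Abstract

Kissinger proved that strongly complementary pairs of observables in dimension $D$ are classified by the Abelian groups of order $D$, and that no three observables are pairwise strongly complementary. We determine what remains of these results when the defining equations hold only approximately.

Our first result is that a pair of observables which satisfies the bialgebra law with relative error $\beta$ lies within $C\beta$ of the pair defined by a finite Abelian group. The constant $C$ does not depend on the dimension, the linear rate is optimal, and for small $\beta$ the group is unique. Neither complementarity nor the unit laws are assumed. We also prove a version for non-Abelian groups.

Our second result is that both of Kissinger's conclusions survive when the error is at most $1/400$ on every classical input. Our third is that small average error behaves differently. The order of the group need not equal $D$, and there are arbitrarily large sets of mutually unbiased bases whose pairwise errors tend to zero.

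## 1 Introduction

In categorical quantum mechanics, an observable is described by the map $\delta$ which copies an orthonormal basis of eigenstates. These maps are exactly the comultiplications of $\dagger$-special commutative Frobenius algebras, or $\dagger$-SCFAs [7]. Relations between observables then become equations between algebras. The central example, due to Coecke and Duncan [5], is the *bialgebra law*

$$\delta\circ\mu=\sqrt D\,(\mu\otimes\mu)\circ(1\otimes\sigma\otimes1)\circ(\delta\otimes\delta).\tag{1}$$

Here $\delta$ belongs to one observable, the multiplication $\mu$ belongs to the other, $\sigma$ is the swap map, and $D$ is the dimension. Two observables are *strongly complementary* if they satisfy (1) and its companion laws for the unit and counit.

Kissinger [14, §7.2] showed that every such pair consists of the standard basis and the Fourier basis of an Abelian group of order $D$. He also showed that for $D\geq2$ there are no pairwise strongly complementary triples. Coecke, Duncan, Kissinger and Wang related the notion to non-locality [6]. Gogioso and Kissinger [9] extended the correspondence with groups to non-commutative Frobenius algebras and to other categories.

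All of this work assumes exact equations. In a fixed dimension, compactness shows that an approximate solution is near an exact one, but it gives no control as the dimension grows. We prove a classification which is uniform in the dimension. Let $\beta$ be the relative error in (1) in the Hilbert–Schmidt norm, and compare pairs of observables in the same norm (Definitions 2.1 and 2.2).

**Theorem.** *There is an absolute constant $C$ such that every pair of observables, in any finite dimension, is within $C\beta$ of the strongly complementary pair of a finite Abelian group $G$. Moreover $\big||G|-D\big|\leq C^2\beta^2D$.*

The case $\beta=0$ is Kissinger's classification. Section 5 proves this theorem, along with uniqueness of $G$, optimality of the rate, and a version in which the second algebra is not commutative. It also treats worst-case errors, with explicit constants. Section 6 shows that the change of dimension is unavoidable, and that the bound of two observables fails for every positive average error.

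**Theorem.** *For an infinite sequence of dimensions $D$, there are at least $D^{1/(4\log\log D)}$ pairwise complementary observables whose largest pairwise error $\beta$ tends to $0$.*

Dimension-free stability is known for representations of a given finite group [11] or compact quantum group [4], and for the axioms of a single C\*-algebra [15]. In our problem no group is given, and it must be built from the interaction of two algebras. The closest result of this kind is due to Levi (see [12, §1]), who showed that a Latin square which is associative on most triples mostly agrees with a group table. We do not start with a Latin square. In fact, Example 6.2 shows that without commutativity, an approximate bialgebra law need not yield anything close to one. Section 3 shows how commutativity removes this obstacle, and Section 4 constructs the group.

## 2 Observables and Their Defects

We write $\mathbb E$ for a uniform average. The notation $A\lesssim B$ means that $A\leq CB$ for an absolute constant $C$.

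### 2.1 Observables as Algebras

Fix a Hilbert space $\mathcal H$ of dimension $D$. By an *observable* we mean a $\dagger$-SCFA on $\mathcal H$, or equivalently an orthonormal basis, whose elements are its *classical points*. Throughout, $\mathcal O$ is an observable with classical points $\mathcal B=\{h_x:x\in X\}$ and comultiplication $\delta h_x=h_x\otimes h_x$.

The second algebra $\mathcal O'$ may be more general. It is given by an identification $\mathcal H=\bigoplus_iM_{n_i}(\mathbb C)$ under which

$$\langle a|b\rangle=\tau(a^*b),\qquad \tau=\sum_i\frac{n_i}{D}\operatorname{Tr}_i,\qquad \mu(a\otimes b)=\frac{ab}{\sqrt D}.$$

The norm $\|\cdot\|$ is always the Hilbert space norm. It is invariant under multiplication on either side by unitary elements of this algebra.

If $\mathcal O'$ is commutative, then $\mathcal H$ is the space of functions on a set $Y$ of size $D$, and $\tau$ is the average over $Y$. This is exactly the case of an observable with classical points $\{f_a:a\in Y\}$, where a vector $h$ is read as the function $h(a)=\sqrt D\langle f_a|h\rangle$.

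The averages $\mathbb E_xh_xh_x^*$ and $\mathbb E_xh_x^*h_x$ do not depend on the orthonormal basis. Computing them with rescaled matrix units shows that both equal $1$. Hence, for all $b\in\mathcal H$ and $z\in X$,

$$\mathbb E_y\|bh_y\|^2=\mathbb E_y\|h_yb\|^2=\|b\|^2,\tag{2}$$

$$\sum_{x,y}|\langle h_z|h_xh_y\rangle|^2=\sum_x\|h_x^*h_z\|^2=D.\tag{3}$$

In particular $\|\mu\|_{HS}^2=\|\delta\mu\|_{HS}^2=D$.

### 2.2 Defects and Distance

**Definition 2.1.** For $v\in\mathcal H$, let $e(v)=\|\delta v-v\otimes v\|$. The *bialgebra defect* $\beta$, the *worst-case defect* $\beta_\infty$ and the *complementarity defect* $\kappa$ of $(\mathcal O,\mathcal O')$ are given by

$$\beta^2=\mathbb E_{x,y}\,e(h_xh_y)^2,\qquad\beta_\infty=\max_{x,y}e(h_xh_y),\qquad\kappa^2=\mathbb E_x\|h_x^*h_x-1\|^2.$$

The difference of the two sides of (1) sends $h_x\otimes h_y$ to $(\delta v-v\otimes v)/\sqrt D$, where $v=h_xh_y$. So $\beta$ is the Hilbert–Schmidt norm of that difference, divided by the norm of the left side. For two observables, $\kappa=0$ says that $|\langle f_a|h_x\rangle|^2=1/D$ for all $a,x$, which is ordinary complementarity.

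A finite group $G$ defines a pair of algebras on $\mathbb C^G$ by

$$\delta_G|g\rangle=|g\rangle\otimes|g\rangle,\qquad\mu_G(|g\rangle\otimes|g'\rangle)=|G|^{-1/2}|gg'\rangle.$$

**Definition 2.2.** Identify a subset of $X$ with a subset of $G$. Regard $\mathcal H$ and $\mathbb C^G$ as subspaces of $\mathbb C^{X\cup G}$, with $h_x=|x\rangle$, and extend all maps by zero. The *distance* $d(G)$ from $(\mathcal O,\mathcal O')$ to $G$ is given by

$$d(G)^2=\frac1D\min\Big(\|\delta-\delta_G\|_{HS}^2+\|\mu-\mu_G\|_{HS}^2\Big),$$

where the minimum is over all such identifications.

The first term equals $|X\triangle G|$, so

$$\big||G|-D\big|\leq|X\triangle G|\leq d(G)^2D.\tag{4}$$

We will also use the unnormalised products $V=\sqrt D\,\mu$ and $V_G=\sqrt{|G|}\,\mu_G$. If $|X\triangle G|\leq tD$ with $t\leq1$, then

$$\big\|(\mu-\mu_G)-D^{-1/2}(V-V_G)\big\|_{HS}=\sqrt{|G|}\,\Big|1-\sqrt{|G|/D}\Big|\leq2t\sqrt D.\tag{5}$$

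## 3 Almost Classical Points

We first describe the vectors which are almost copied by $\delta$.

**Lemma 3.1.** *For every $v\in\mathcal H$:*

1. $\|v\|\operatorname{dist}(v,\mathcal B)\leq e(v)$;
2. $\operatorname{dist}(v,\mathcal B\cup\{0\})\leq2e(v)$;
3. *if $\|v\|=1$, then $e(v)\leq2$ and $e(v)\leq3\operatorname{dist}(v,\mathcal B)$.*

*Proof.* Write $v=\sum_zv_zh_z$. Then $\delta v-v\otimes v=\sum_zv_z\,h_z\otimes(h_z-v)$, so

$$e(v)^2=\sum_z|v_z|^2\|h_z-v\|^2.$$

This proves the first claim. The numbers $\|v\|$ and $\operatorname{dist}(v,\mathcal B)$ sum to at least $1$. The larger is therefore at least $1/2$, so the smaller is at most $2e(v)$. For the last claim, $\delta$ is an isometry, and for $h\in\mathcal B$,

$$\delta v-v\otimes v=\delta(v-h)+h\otimes(h-v)+(h-v)\otimes v.\qquad\square$$

So a small defect puts most products $h_xh_y$ near a classical point or near zero. We need to exclude zero, and to show that multiplication by $h_x$ rarely merges classical points. Let

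$$\rho_x^2=\mathbb E_y\operatorname{dist}(h_xh_y,\mathcal B)^2.$$

**Lemma 3.2.** *If $\mathcal O'$ is commutative, then $\big\||h_x|-1\big\|\leq4\rho_x$ for every $x$.*

*Proof.* Write $\|T\|_{\rm av}=D^{-1/2}\|T\|_{HS}$. Let $L$ be multiplication by $h_x$, and let $W$ be the linear map sending each $h_y$ to a point of $\mathcal B$ nearest to $h_xh_y$. Then $\|L-W\|_{\rm av}=\rho_x$.

By commutativity $L$ is normal, so $\|Lh_z\|=\|L^\dagger h_z\|$ for all $z$. If $h_z\notin W(\mathcal B)$, then $W^\dagger h_z=0$, and

$$1=\|Wh_z\|\leq\|(W-L)h_z\|+\|(L-W)^\dagger h_z\|.$$

Squaring and averaging shows that the proportion of such $z$ is at most $4\rho_x^2$.

Choose a permutation $\Pi$ of $\mathcal B$ which agrees with $W$ on one preimage of each point of $W(\mathcal B)$. Then $\|W-\Pi\|_{\rm av}^2\leq8\rho_x^2$, so $\|L-\Pi\|_{\rm av}\leq4\rho_x$. Since $\Pi$ is unitary and $Lf_a=h_x(a)f_a$, we have $\big||h_x(a)|-1\big|\leq\|(L-\Pi)f_a\|$. Squaring and averaging over $a$ gives the result. $\square$

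Call $x$ *regular* if $\mathbb E_y\,e(h_xh_y)^2\leq400^{-2}$.

**Lemma 3.3.** *If $\mathcal O'$ is commutative and $x,x'$ are regular, then $\operatorname{dist}(h_xh_{x'},\mathcal B)\leq2e(h_xh_{x'})$.*

*Proof.* Let $w_y\in\mathcal B\cup\{0\}$ be nearest to $h_xh_y$. By Lemma 3.1, $\mathbb E_y\|h_xh_y-w_y\|^2\leq200^{-2}$. By (2), $\mathbb E_y\|h_xh_y\|^2=1$. The proportion $p$ of those $y$ with $w_y=0$ therefore satisfies $\sqrt{1-p}\geq1-1/200$, and so $p\leq1/100$.

It follows that $\rho_x\leq1/200+\sqrt p<1/8$. Lemma 3.2 puts $|h_x|$ within $1/2$ of the constant function $1$, and the same holds for $|h_{x'}|$. These are unit vectors, so

$$\|h_xh_{x'}\|\geq\mathbb E_a|h_x(a)h_{x'}(a)|=1-\tfrac12\big\||h_x|-|h_{x'}|\big\|^2\geq\tfrac12.$$

Now apply the first part of Lemma 3.1. $\square$

**Proposition 3.4.** *There are unitary elements $u_x$ and a number $\alpha\lesssim\beta^2+\kappa^2$ such that*

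$$\mathbb E_{x,y}\operatorname{dist}(h_xh_y,\mathcal B)^2\leq\alpha,\qquad\mathbb E_x\|h_x-u_x\|^2\leq\alpha.\tag{6}$$

*If $\mathcal O'$ is commutative, we can take $\alpha\lesssim\beta^2$.*

*Proof.* Take polar decompositions $h_x=u_x|h_x|$ with $u_x$ unitary, so that $\|h_x-u_x\|=\big\||h_x|-1\big\|$.

Suppose $\mathcal O'$ is commutative. By Markov's inequality, the proportion of irregular $x$ is at most $400^2\beta^2$. Since $\operatorname{dist}(v,\mathcal B)\leq\|v\|+1$, equation (2) gives $\rho_x\leq2$ for every $x$. Using this for pairs with an irregular member, and Lemma 3.3 for the others, we obtain

$$\mathbb E_x\rho_x^2\leq4\beta^2+8\cdot400^2\beta^2.$$

The second estimate in (6) now follows from Lemma 3.2.

In general, $|t-1|\leq|t^2-1|$ for $t\geq0$, so $\mathbb E_x\|h_x-u_x\|^2\leq\kappa^2$. Since $\|u_xh_y\|=1$, equation (2) gives

$$\mathbb E_{x,y}\big(\|h_xh_y\|-1\big)^2\leq\mathbb E_{x,y}\|(h_x-u_x)h_y\|^2\leq\kappa^2.$$

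If $\|v\|\geq1/2$, then $\operatorname{dist}(v,\mathcal B)\leq2e(v)$. Otherwise $\operatorname{dist}(v,\mathcal B)\leq3/2\leq3(1-\|v\|)$. Hence $\alpha=4\beta^2+9\kappa^2$ suffices. $\square$

## 4 Constructing the Group

The set $X$ may be missing some elements of the group we want. We recover them as clusters of unitaries which almost permute the $u_x$. This idea is familiar from the study of sets which are nearly closed under multiplication [8], and from Kun and Thom's work on almost automorphisms [16].

**Lemma 4.1.** *Let $\Gamma$ be a group with a bi-invariant metric $\operatorname{dist}$, and put $r=1/25$. Let $S\subseteq\Gamma$ be a finite non-empty set whose distinct points are at distance at least $1$. Suppose that $\operatorname{dist}(st,S)\leq r$ for all but a proportion $p\leq1/100$ of the pairs $(s,t)\in S^2$.*

*Then there are a finite group $G$, a set $S_0\subseteq S$ and an injection $\varphi:S_0\to G$ such that:*

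1. $|S_0|\geq(1-10p)|S|$ *and* $|G|\leq\frac54|S|$;
2. $\varphi(s)\varphi(t)=\varphi(u)$ *whenever $s,t,u\in S_0$ and $\operatorname{dist}(st,u)\leq r$;*
3. *$G$ is Abelian if $\Gamma$ is.*

*Proof.* For $1\leq k\leq4$, let $T_k$ consist of those $g\in\Gamma$ such that $\operatorname{dist}(gt,S)\leq kr$ for at least $(1-k/10)|S|$ points $t\in S$. Sending each such $t$ to the point of $S$ nearest to $gt$ defines a partial map $\pi_g$ on $S$. It is injective because $2kr<1$. Inverting and composing these partial maps shows that

$$T_k^{-1}=T_k,\qquad T_jT_k\subseteq T_{j+k}\quad(j+k\leq4).$$

Let $S_0=S\cap T_1$. Markov's inequality gives $|S\setminus S_0|\leq10p|S|\leq|S|/10$. We need two facts.

(a) *Every $g\in T_4$ is within $4r$ of $T_2$.* The domain of $\pi_g$ has at least $0.6|S|$ points, so there is $t\in S_0$ with $s=\pi_g(t)\in S_0$. Then $st^{-1}\in T_2$ and $\operatorname{dist}(g,st^{-1})\leq4r$.

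(b) *The distance between $g,g'\in T_2$ is either at most $4r$ or greater than $16r$.* Choose $t$ in the domains of both $\pi_g$ and $\pi_{g'}$. The distance equals $\operatorname{dist}(gt,g't)$. It is at most $4r$ if $\pi_g(t)=\pi_{g'}(t)$, and at least $1-4r>16r$ otherwise.

By (b), being within $4r$ is an equivalence relation on $T_2$. Let $G$ be the set of classes. Define $[g][g']=[g'']$, where $g''\in T_2$ is within $4r$ of $gg'$. Such an element exists by (a). Changing any of the choices moves $g''$ by at most $16r$, so the product is well defined by (b).

Both bracketings of $[g_1][g_2][g_3]$ have representatives within $8r$ of $g_1g_2g_3$, so they are equal by (b). The identity is $[1]$, and the inverse of $[g]$ is $[g^{-1}]$. Thus $G$ is a group, and it is Abelian if $\Gamma$ is.

Since $S_0\subseteq T_2$, we can put $\varphi(s)=[s]$. This is injective and has the second property. Finally, the proof of (b) shows that representatives of distinct classes give partial maps with disjoint graphs in $S\times S$. Each graph has at least $0.8|S|$ points, so $|G|\leq\frac54|S|$. $\square$

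**Proposition 4.2.** *If (6) holds for some unitaries $u_x$, then there is a finite group $G$ with $d(G)^2\lesssim\alpha$. It can be taken Abelian if $\mathcal O'$ is commutative.*

*Proof.* The cyclic group of order $D$ has distance at most $2$, so we may assume that $\alpha$ is below any fixed positive constant. We say *almost all* when the proportion of exceptions is $\lesssim\alpha$.

Let $h_{x\circ y}$ be a classical point nearest to $h_xh_y$. Call $(x,y)$ *accurate* if $h_xh_y$ is within $1/100$ of both $h_{x\circ y}$ and $u_xu_y$. We have

$$\|h_xh_y-u_xu_y\|\leq\|(h_x-u_x)h_y\|+\|h_y-u_y\|,$$

and the right side has mean square at most $4\alpha$ by (2). So almost all pairs are accurate.

An accurate pair has $|\langle h_{x\circ y}|h_xh_y\rangle|^2\geq1/2$. By (3), each $z$ equals $x\circ y$ for at most $2D$ accurate pairs. This gives the following principle.

($*$) If $Z\subseteq X$ contains almost all points, then almost all pairs are accurate and have $x,y,x\circ y\in Z$.

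Let $X_1=\{x:\|h_x-u_x\|\leq1/100\}$, which contains almost all points. The unitaries $u_x$ for $x\in X_1$ are at mutual distance at least $\sqrt2-1/50>1$. If $(x,y)$ is accurate and $x,y,x\circ y\in X_1$, then $\|u_xu_y-u_{x\circ y}\|\leq3/100$. By ($*$), Lemma 4.1 applies to $S=\{u_x:x\in X_1\}$ in the unitary group of the algebra, with $p\lesssim\alpha$.

We obtain a group $G$ with $|G|\leq5D/4$, and a set $X_0\subseteq X_1$ containing almost all points. Use $\varphi$ to identify $X_0$ with a subset of $G$, so that $X\cap G=X_0$. Call a pair *good* if it is accurate and $x,y,x\circ y\in X_0$. For a good pair, $x\circ y$ is the product in $G$. By ($*$), the number of other pairs in $X^2$ is $\lesssim\alpha D^2$.

Next we sharpen the bound on $|G|$. Every $g\in G$ is the product of at least $2|X_0|-|G|\geq D/2$ pairs in $X_0^2$. If $g\notin X_0$, none of these pairs is good. Hence $|G\setminus X_0|\lesssim\alpha D$, and so $|X\triangle G|\lesssim\alpha D$.

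It remains to compare the products. On a good pair, $V-V_G$ has norm $\operatorname{dist}(h_xh_y,\mathcal B)$. On any other pair in $X^2$, its norm is at most $\operatorname{dist}(h_xh_y,\mathcal B)+2$. On each pair in $G^2\setminus X^2$ its norm is $1$, and there are $\lesssim\alpha D^2$ of these. It vanishes on all remaining pairs. Thus $\|V-V_G\|_{HS}^2\lesssim\alpha D^2$, and (5) completes the proof. $\square$

## 5 Classification

### 5.1 Average Error

Propositions 3.4 and 4.2 together prove our main result.

**Theorem 5.1.** *There is an absolute constant $C$ such that, in every finite dimension:*

1. *for any two observables, there is a finite Abelian group $G$ with $d(G)\leq C\beta$;*
2. *if $\mathcal O'$ is not assumed commutative, there is a finite group $G$ with $d(G)\leq C(\beta+\kappa)$.*

The bound on $|G|$ stated in the introduction follows from (4).

The conclusion can also be expressed in terms of eigenstates. For a character $\chi$ of an Abelian group $G$, let $\hat\chi=|G|^{-1/2}\sum_g\overline{\chi(g)}\,|g\rangle$. These vectors form the Fourier basis of $\mathbb C^G$, and $\mu_G^\dagger\hat\chi=\hat\chi\otimes\hat\chi$. The next argument adapts the Fourier analysis of the linearity test [1].

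**Proposition 5.2.** *Let $\mathcal O'$ be commutative and $G$ be Abelian, with an identification attaining $d=d(G)$. There are a set $Y_0\subseteq Y$ and distinct characters $\chi_a$, for $a\in Y_0$, such that*

$$|Y\setminus Y_0|\leq2d^2D,\qquad\sum_{a\in Y_0}\|f_a-\hat\chi_a\|^2\leq d^2D.$$

*Proof.* Let $\hat\chi_a$ be a Fourier vector nearest to $f_a$, at distance $m_a$. Let $P$ be the projection onto $\mathbb C^G$. Then

$$(\mu-\mu_G)^\dagger f_a=\sum_\chi\langle\hat\chi|f_a\rangle\,\hat\chi\otimes(f_a-\hat\chi)+(1-P)f_a\otimes f_a.$$

The terms are orthogonal, so the squared norm is at least

$$\|Pf_a\|^2m_a^2+1-\|Pf_a\|^2\geq\min(m_a^2,1).$$

Hence $\sum_a\min(m_a^2,1)\leq d^2D$. Both estimates follow on taking $Y_0=\{a:m_a^2<1/2\}$. The characters are distinct on $Y_0$ because distinct $f_a$ are at distance $\sqrt2$. $\square$

For uniqueness we use the homomorphism test of Ben-Or, Coppersmith, Luby and Rubinfeld [2], in the following form. If a map between finite groups preserves the product of all but a proportion $t<1/7$ of pairs, then it agrees with a homomorphism on all but a proportion $2t$ of points.

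**Theorem 5.3.**

1. *If $\kappa=0$, then $\beta\lesssim d(G)$ for every finite group $G$.*
2. *There is an absolute constant $d_0>0$ such that any two groups at distance at most $d_0$ from the same pair are isomorphic.*

*Proof.* Suppose $d(G)\leq d\leq1/2$. By (4) and (5), $\|V-V_G\|_{HS}^2\lesssim d^2D^2$. Also by (4), the elements $x$ and $y$ lie in $G$, and their product in $G$ lies in $X$, for all but a proportion $\lesssim d^2$ of the pairs in $X^2$.

If $\kappa=0$, each $h_xh_y$ is a unit vector. The last part of Lemma 3.1 then gives $\beta\lesssim d$. It also gives $\beta\leq2$, which covers the case $d(G)>1/2$.

Now let $G$ and $G'$ both have distance at most $d$. For all but a proportion $\lesssim d^2$ of pairs, both group products are defined and index classical points within $1/2$ of $h_xh_y$. For these pairs the two products coincide. Let $\theta:G\to G'$ be the identity on $X\cap G\cap G'$ and arbitrary elsewhere. By the homomorphism test, when $d$ is small $\theta$ agrees with a homomorphism on all but a proportion $\lesssim d^2$ of $G$.

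For small $d$, this homomorphism is injective on more than half of $G$, so its kernel is trivial. By (4), $|G'|<2|G|$, so it is also surjective. $\square$

For complementary observables, the defect and the distance to the nearest Abelian group are therefore equal up to absolute constant factors. Example 6.1 gives such pairs with arbitrarily small non-zero defect, so the linear rate in Theorem 5.1 is optimal.

A self-adjoint operator determines its eigenstates only up to phases. The following criterion does not depend on those phases.

**Corollary 5.4.** *For complementary observables, let*

$$Q=\mathbb E_{x,y,w}\sum_z|\langle h_zh_w|h_xh_y\rangle|^4.$$

*After multiplying the classical points of both observables by suitable phases, there is a finite Abelian group $G$ with $d(G)^2\lesssim1-Q$.*

*Proof.* The products $h_xh_y$ are unit vectors, so expanding the square in Definition 2.1 gives

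$$\beta^2=2-2\operatorname{Re}F,\qquad F=\mathbb E_{x,y}\sum_z|v_{xy}^z|^2\,v_{xy}^z,\qquad v_{xy}^z=\langle h_z|h_xh_y\rangle.\tag{7}$$

For $w\in X$ and $b\in Y$, change phases so that $h_x(a)$ becomes $h_x(a)\overline{h_w(a)}\,\overline{h_x(b)}h_w(b)$. Put $k=h_xh_y\overline{h_z}\,\overline{h_w}$. The new value of $v_{xy}^z$ is $\tau(k)\overline{k(b)}$, so the average of $|v_{xy}^z|^2v_{xy}^z$ over $b$ is $|\tau(k)|^4$. The average of $F$ over $w$ and $b$ is therefore $Q$. Some choice has $\beta^2\leq2(1-Q)$, and Theorem 5.1 applies. $\square$

### 5.2 Worst-Case Error

If the error is small on every classical input, the dimension does not change, and every eigenstate is controlled.

**Theorem 5.5.** *Suppose two observables have $\beta_\infty\leq1/400$. Then $X$ carries an Abelian group structure, whose characters can be listed as $\{\chi_a:a\in Y\}$, such that the functions $c_x(a)=\chi_a(x)$ satisfy*

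$$\|h_x-c_x\|\leq14\beta_\infty\quad\text{for every }x.$$

*Proof.* Write $b=\beta_\infty$. Every point is regular, so Lemma 3.3 gives an operation $\circ$ with $\|h_xh_y-h_{x\circ y}\|\leq2b$ for all $x,y$. Lemma 3.2 gives functions $u_x$ of modulus one with $\|h_x-u_x\|\leq8b$.

In the norm $\|h\|_1=\mathbb E_a|h(a)|$, the Cauchy–Schwarz inequality gives

$$\|u_xu_y-u_{x\circ y}\|_1\leq16b+2b+8b=26b.$$

For $x\neq y$, on the other hand,

$$\|u_x-u_y\|_1\geq\tfrac12\|u_x-u_y\|^2\geq\tfrac12(\sqrt2-16b)^2>104b.$$

Both $u_{(x\circ y)\circ z}$ and $u_{x\circ(y\circ z)}$ are within $52b$ of $u_xu_yu_z$ in this norm, so $\circ$ is associative. Similarly $\|u_{x\circ y}-u_{y\circ x}\|_1\leq52b$, so it is commutative. If $x\circ y=x\circ y'$, then $\|u_y-u_{y'}\|_1\leq52b$, so $y=y'$. A finite cancellative semigroup is a group, so $G=(X,\circ)$ is an Abelian group.

We have $\|\mu-\mu_G\|_{HS}^2\leq4b^2D$. The proof of Proposition 5.2 applies to this identification with $d=2b$. Extend the resulting map $a\mapsto\chi_a$ to a bijection from $Y$ to the characters. Then

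$$\mathbb E_x\|h_x-c_x\|^2=\frac1D\sum_a\|f_a-\hat\chi_a\|^2\leq d^2+4\cdot2d^2=36b^2.$$

Finally, fix $x$ and write

$$(h_x-c_x)h_y=(h_xh_y-h_{x\circ y})+(h_{x\circ y}-c_{x\circ y})+c_x(c_y-h_y).$$

Taking root mean square norms over $y$ and using (2) gives $\|h_x-c_x\|\leq2b+6b+6b$. $\square$

**Corollary 5.6.** *For $D\geq2$, there are no observables $\mathcal O_1,\mathcal O_2,\mathcal O_3$ with $\beta_\infty(\mathcal O_i,\mathcal O_j)\leq1/400$ for all $i<j$.*

*Proof.* Suppose there are, and put $b=1/400$. Let $u$ be $D^{-1/2}$ times the sum of the classical points of $\mathcal O_3$. In Theorem 5.5 with $\mathcal O'=\mathcal O_3$, this is the vector $c_x$ for the identity element $x$. So there are classical points $h$ of $\mathcal O_1$ and $h'$ of $\mathcal O_2$, both within $14b$ of $u$. Hence $|\langle h'|h\rangle|\geq1-28b$.

Applied to $(\mathcal O_1,\mathcal O_2)$, the theorem gives $|\langle h'|h\rangle|\leq D^{-1/2}+14b$. This is a contradiction, since $1-42b>1/\sqrt2$. $\square$

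## 6 Limits of the Classification

### 6.1 Dimension and Commutativity

The first example uses a two-valued circulant complex Hadamard matrix, of a kind found by Björck [3] and Golomb [10].

**Example 6.1.** Let $q=2^m\geq4$, $n=q-1$ and $K=\mathbb F_q^\times$. Choose $\zeta$ of modulus one with $\operatorname{Re}\zeta=-1+2/q$, so that $|1+\zeta|^2=4/q$. With $\operatorname{tr}:\mathbb F_q\to\mathbb F_2$ the field trace, put $c(a)=1$ if $\operatorname{tr}a=0$, and $c(a)=\zeta$ otherwise. Take $X=Y=K$ and

$$h_s(a)=c(sa).$$

For $s\neq t$, the pair $(\operatorname{tr}sa,\operatorname{tr}ta)$ takes each of its four values $q/4$ times on $\mathbb F_q$. Therefore

$$n\langle h_s|h_t\rangle=\frac q2-1+\frac q2\operatorname{Re}\zeta=0,\qquad\|h_sh_t-h_{s+t}\|^2=\frac q{4n}|\zeta^2-1|^2\leq\frac4n.$$

So we have a complementary pair in dimension $D=n$. By the last part of Lemma 3.1, treating the pairs $s=t$ separately,

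$$\beta^2\leq\frac{36}n+\frac4n=\frac{40}n.\tag{8}$$

For $G=(\mathbb F_q,+)$ we have $X\triangle G=\{0\}$ and $\|V-V_G\|_{HS}^2\lesssim n$. Hence $d(G)^2\lesssim1/n$, although $|G|=D+1$. By Theorem 5.3, when $q$ is large, every group of order $D$ has distance greater than $d_0$.

Thus Theorem 5.1 is false if we require $|G|=D$. By (4), it does give $|G|=D$ when $\beta<1/(C\sqrt D)$. The example shows that this threshold is optimal up to a constant factor.

The second example shows that $\kappa$ cannot be dropped from the non-commutative statement. Its products approximate those of a Rees matrix semigroup.

**Example 6.2.** Let $p\geq5$ be prime, $\omega=e^{2\pi i/p}$ and $\mathcal H=\bigoplus_{t\in\mathbb Z_p}M_p(\mathbb C)$, so that $D=p^3$. For $t\neq0$ let $P_t=(\omega^{tjk})_{j,k\in\mathbb Z_p}$, and let $P_0=P_1$. With $E_{jk}$ the matrix units, define

$$h_{(j,g,k)}=\bigoplus_t\omega^{tg}E_{jk}P_t\qquad(j,g,k\in\mathbb Z_p).$$

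Since $P_tP_t^*=p\cdot1$, these form an orthonormal basis.

The product $h_{(j,g,k)}h_{(j',g',k')}$ agrees with $h_{(j,\,g+g'+kj',\,k')}$ in every block $t\neq0$. In the block $t=0$ they differ by a phase. Each block has squared norm $1/p$, so Lemma 3.1 gives $\beta\leq\beta_\infty\leq6/\sqrt p$.

However, each map $\mu(h_x\otimes-)$ has rank $D/p$. For any group $G$, it therefore vanishes on a subspace of $\mathbb C^G$ of dimension at least $|G|-D/p$. If $x\in X\cap G$, the map $\mu_G(h_x\otimes-)$ is $|G|^{-1/2}$ times an isometry on that subspace. Hence

$$d(G)^2D\geq|X\triangle G|+|X\cap G|\max\Big(0,\,1-\frac D{p|G|}\Big).$$

If $|G|<D/2$, the first term exceeds $D/2$. Otherwise the sum is at least $(1-2/p)D$. So $d(G)^2\geq1/2$ for every finite group $G$.

### 6.2 Large Sets of Observables

We now show that Corollary 5.6 has no analogue for average error. We use Wocjan and Beth's construction of mutually unbiased bases from a net and a Hadamard matrix [17]. The additional point is to build the net on the same group $K$ over which the matrix of Example 6.1 is circulant. Every transition matrix then factorises.

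**Theorem 6.3.** *Let $n=2^m-1\geq3$, let $\ell$ be the least prime factor of $n$, and let $r\geq1$. In dimension $D=n^{2r}$ there are $\ell^r$ pairwise complementary observables such that every pair has $\beta^2\leq80r/n$.*

*Proof.* We first find $\ell^r$ matrices in $M_r(\mathbb Z_n)$ with pairwise invertible differences. For each prime $p$ dividing $n$, choose $\ell^r$ distinct elements of a copy of $\mathbb F_{p^r}$ in $M_r(\mathbb F_p)$. By the Chinese remainder theorem, these lists are the reductions of a single list $\mathcal A$ in $M_r(\mathbb Z_n)$. The difference of two distinct members has determinant coprime to $n$, so it is invertible.

The group $K$ of Example 6.1 is cyclic of order $n$, so each matrix $A$ defines an endomorphism $a\mapsto a^A$ of $K^r$. Extend $c$ to $K^r$ by $c(a)=\prod_ic(a_i)$. For $A\in\mathcal A$ and $s,\xi\in K^r$, define

$$|A;s,\xi\rangle=n^{-r/2}\sum_{a\in K^r}c(sa)\,|a,\xi a^A\rangle\ \in\ \mathbb C^{K^r\times K^r}.$$

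For fixed $A$ these form an orthonormal basis. Indeed, different values of $\xi$ give disjoint supports, and different values of $s$ give orthogonal coefficient vectors.

Let $A\neq B$ and $M=(A-B)^{-1}$. The equation $\xi a^A=\xi'a^B$ has the unique solution $a=\xi^{-M}\xi'^M$. Therefore

$$\sqrt D\,\langle B;t,\xi'|A;s,\xi\rangle=c\big((s\xi^{-M})\cdot\xi'^M\big)\;\overline{c\big(\xi^{-M}\cdot(t\xi'^M)\big)}.$$

This has modulus one, so the two observables are complementary. The maps

$$(s,\xi)\mapsto(s\xi^{-M},\xi^{-M}),\qquad(t,\xi')\mapsto(\xi'^M,t\xi'^M)$$

are bijections. After these relabellings, the matrix above is exactly $H^{\otimes r}\otimes\overline H^{\otimes r}$, where $H=(c(sa))_{s,a\in K}$.

The quantity $F$ in (7) depends only on the matrix $(h_x(a))$, and is unchanged by permuting its rows or columns. It is multiplicative under tensor products, and conjugating the matrix conjugates $F$. By (7) and (8), $|F(H)|\geq1-20/n$. So Bernoulli's inequality gives

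$$\beta^2=2-2|F(H)|^{2r}\leq4r\big(1-|F(H)|\big)\leq\frac{80r}n.\qquad\square$$

Since $n$ is odd, $\ell\geq3$. Taking $r=1$ gives three observables with $\beta^2\leq80/\sqrt D$. If $n$ is prime, it gives $\sqrt D$ of them.

Taking $r=\lfloor\sqrt n\rfloor$ gives $\beta^2\leq80/\sqrt n$. In this case $\log D=2r\log n$ and $\log n\leq2\log\log D$. The number of observables is then at least $3^r\geq D^{1/(4\log\log D)}$, which proves the second theorem of the introduction.

## 7 Conclusion

The correspondence between strongly complementary observables and Abelian groups tolerates an error which does not shrink with the dimension. For complementary observables, the error in the single equation (1) measures the distance to the nearest group, up to absolute constants. Two other features of the exact theory depend on how error is measured. The equality $|G|=D$ and the absence of triples both persist under small worst-case error, and both fail under arbitrarily small average error.

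### 7.1 Future Work

We have not optimised the constants, and we leave three questions open.

1. Our arguments need one of the two algebras to be commutative. What are the approximate solutions when neither is?
2. If the quantity $Q$ of Corollary 5.4 is merely bounded away from zero, must a positive proportion of the two bases correlate with a Fourier pair? The work of Gowers and Long [12] suggests that approximate metric groups will be relevant.
3. How small can the largest defect in a triple be, in dimension $D$? Theorem 6.3 gives an upper bound of order $D^{-1/4}$ for infinitely many $D$.
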